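\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title{On antichains of compatibly Frobenius split subvarieties, prime $F$-ideals, and log canonical centers}
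\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede and Tucker proved that a compatible system of primes in an excellent local ring of embedding dimension $n$ has at most $\binom nd$ members of dimension $d$. Under the same hypotheses, we show that pairwise incomparable members of dimensions $d_1,d_2,\ldots$ satisfy $\sum_i\binom n{d_i}^{-1}\le1$, and we determine when equality holds. For projective Frobenius split varieties with a globally generated polarization we find all numerical constraints: counted with degrees, incomparable compatibly split subvarieties have the same possible dimension counts as antichains of subsets of an $n$-element set. We also extend the multiplicity bounds of Huneke--Watanabe and Park to components of different dimensions. Finally, we answer the question of Schwede and Tucker on whether $n$ can be replaced by $h^0(X,\sL)$. It can when $\sL$ is very ample, but not in general.
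\end{abstract}

\maketitle

\section{Introduction}

In this paper we strengthen the bound of Schwede and Tucker \cite{ST} for \emph{compatible systems}, which are sets of prime ideals whose finite intersections are closed under sums. The examples we have in mind come from:
\begin{itemize}
\item the subvarieties compatible with a fixed Frobenius splitting \cite{BK};
\item the log canonical centers of a log canonical pair \cite{Fuj};
\item the prime $F$-ideals of an $F$-finite $F$-pure local ring, which lie in such a system.
\end{itemize}

The main theorem of \cite{ST} says that, in embedding dimension $n$, a compatible system has at most $\binom nd$ members of dimension $d$. In the examples above, the members may even be counted with their multiplicities. This is due to Helmke \cite{Hel} for log canonical centers on smooth varieties, to Huneke and Watanabe \cite{HW} for $F$-pure rings, and to Park \cite{Par} for Du Bois singularities. Each of these results treats one dimension at a time.

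We bound all dimensions together. Call a family an \emph{antichain} if none of its members contains another. Our main technical result is the analog of the LYM inequality for antichains of sets \cite{Lub}, \cite[\S3]{Bol}.

\medskip\noindent
{\bf Theorem \ref{ThmLYM}.} {\it Let $\sA$ be an antichain in a compatible system of an excellent local ring $(R,\m)$ of embedding dimension $n$. Then
\[
\sum_{Q\in\sA}\binom n{\dim R/Q}^{-1}\le1 .
\]
If equality holds, then $\sA$ is the set of all coordinate subspaces of one dimension, for suitable generators of $\m$.}
\medskip

\noindent
Primes of a fixed dimension form an antichain, so this contains the bound of \cite{ST} and identifies its extremal cases. For antichains involving two dimensions, Theorem \ref{ThmTwo} gives the exact range of possible counts.

For projective varieties we obtain the exact range in all dimensions at once, with degrees. Here varieties are over an algebraically closed field, and $\deg Z=(\sL^{\dim Z}\cdot Z)$.

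\medskip\noindent
{\bf Theorem \ref{ThmProjective}.} {\it Let $X$ be a projective variety with a fixed Frobenius splitting, and let $\sL$ be an ample, globally generated line bundle whose section ring has embedding dimension $n$. Given an antichain of compatibly split subvarieties, let $c_j$ be the total degree of its members of dimension $j-1$. Then some antichain of subsets of $\{1,\ldots,n\}$ has exactly $c_j$ members of size $j$, for every $j\ge1$.}
\medskip

\noindent
Every antichain of nonempty subsets is realized by coordinate subspaces of $\PP^{n-1}$, so there are no further constraints in terms of $n$. For instance, if a splitting of $\PP^5$ is compatible with surfaces of total degree $10$, then the compatibly split curves not lying on these surfaces have total degree at most $5$. The bounds quoted above allow $15$.

For splittings defined by a polynomial whose initial term is the product of the variables, this conclusion can be read off from Knutson's degeneration to coordinate subspaces \cite{Knu}. Our proof uses general hyperplane sections. These are also used by Chang and Luo \cite{CL} to bound the degrees of totally invariant cycles of a fixed dimension.

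Schwede and Tucker asked whether, for any ample $\sL$, there are at most $\binom{h^0(X,\sL)}{d+1}$ compatibly split subvarieties of dimension $d$ \cite[\S1]{ST}.

\medskip\noindent
{\bf Theorem \ref{ThmSections}.} {\it This bound holds if $\sL$ is very ample. It also holds if $X$ is smooth and $\sL$ is ample and globally generated.}
\medskip

\noindent
It can fail for ample $\sL$ on a smooth variety, and for ample, globally generated $\sL$ on a normal variety; see Examples \ref{ExSmooth} and \ref{ExNormal}.

Lastly, we have a local statement with multiplicities. Its equidimensional case is the bound of \cite{HW} and \cite{Par}.

\medskip\noindent
{\bf Theorem \ref{ThmMult}.} {\it Let $R$ be an $F$-finite $F$-pure local ring, or a complex Du Bois singularity, of embedding dimension $n$. Let $d_0$ be the least dimension of a component, and put $\beta(j)=\max_{d_0\le i\le j}\binom ni$. Then
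\[
\sum_{P\text{ minimal}}\frac{e(R/P)}{\beta(\dim R/P)}\le1 .
\]
In particular, the multiplicities of all the components add up to at most $\binom n{\lfloor n/2\rfloor}$.}
\medskip

Arrangements of coordinate subspaces attain each of these bounds. We leave two natural statements open. One is the extension of Theorem \ref{ThmTwo} to three or more dimensions for arbitrary compatible systems. The other is Theorem \ref{ThmMult} with $\binom nj$ in place of $\beta(j)$ when $\dim R>(n+1)/2$. One might also hope to model every compatible system on subsets of $\{1,\ldots,n\}$, but Example \ref{ExVeronese} shows that this is impossible.

\section{Generators adapted to a compatible system}

Our rings are commutative, Noetherian and excellent, and our varieties are integral. For a prime $Q$ of a local ring $(R,\m)$ we write $\dim Q=\dim R/Q$. Embedding dimension, multiplicity and length are denoted by $\edim$, $e$ and $\ell$, and $[n]=\{1,\ldots,n\}$.

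\begin{definition}[\cite{ST}]
A set $\sQ$ of primes of a local ring is a \emph{compatible system} if a sum of finite intersections of members of $\sQ$ is always a finite intersection of members of $\sQ$.
\end{definition}

Such a system is finite by \cite[Theorem 4.2]{ST}. Its members contained in a prime $\p$ give a compatible system in $R_\p$, and those containing an ideal $I$ give one in $R/I$ \cite[Proposition 3.6]{ST}. Adjoining $\m$ clearly preserves compatibility.

\begin{example}\label{ExCoord}
In $k[[x_1,\ldots,x_n]]$, the primes $(x_i: i\notin\sigma)$ for $\sigma\subseteq[n]$ form a compatible system. The member indexed by $\sigma$ has dimension $|\sigma|$.
\end{example}

\begin{lemma}\label{LemLocalize}
Let $\p$ be a prime of dimension one in a local ring $R$. Then $\edim R_\p\le\edim R-1$, and $\dim QR_\p=\dim Q-1$ for every prime $Q\subseteq\p$.
\end{lemma}

\begin{proof}
The completion $\hat R$ is a quotient of a regular local ring of dimension $n=\edim R$. Let $P$ be a one-dimensional minimal prime of $\p\hat R$. Then $\hat R_P$ is a quotient of a regular local ring of dimension $n-1$. By excellence $\hat R/\p\hat R$ is reduced, so $\p\hat R_P=P\hat R_P$. Flatness now gives $\edim R_\p=\edim\hat R_P\le n-1$. The second assertion holds because $R/Q$ is a catenary local domain.
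\end{proof}

The proof in \cite{ST} works with one maximal element of $\sQ\setminus\{\m\}$ at a time. Using all of them together gives the following.

\begin{proposition}\label{PropAdapted}
Let $\sQ$ be a compatible system in $(R,\m)$, where $\dim R>0$ and $\edim R\le n$. There are generators $x_1,\ldots,x_n$ of $\m$ and one-dimensional primes $\p_1,\ldots,\p_n$, not necessarily distinct, such that
\[
x_i\in Q\quad\text{or}\quad Q\subseteq\p_i\qquad\text{for all }Q\in\sQ\text{ and }i\in[n].
\]
Consequently, the set $\sigma(Q)=\{i: Q\subseteq\p_i\}$ satisfies $|\sigma(Q)|\ge\edim R/Q\ge\dim Q$.
\end{proposition}

\begin{proof}
We may assume that $\m\in\sQ$ and $\sQ\ne\{\m\}$. Let $Y_1,\ldots,Y_r$ be the maximal elements of $\sQ\setminus\{\m\}$, and set
\[
J_s=\bigcap_{Q\in\sQ,\ Q\not\subseteq Y_s}Q\ \subseteq\ \m .
\]
Since $Y_s$ is prime, $J_s\not\subseteq Y_s$. Thus $J_1+\cdots+J_r$ is a proper ideal lying in none of the $Y_s$, and it is an intersection of members of $\sQ$. Every member other than $\m$ lies in some $Y_s$, so $J_1+\cdots+J_r=\m$.

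Choose $x_i\in J_{s(i)}$, for $i\in[n]$, whose classes span $\m/\m^2$. Let $\p_i$ be any one-dimensional prime containing $Y_{s(i)}$. If $Q\not\subseteq\p_i$, then $Q\not\subseteq Y_{s(i)}$, and so $x_i\in Q$. In particular, the $x_i$ with $i\in\sigma(Q)$ generate $\m/Q$.
\end{proof}

\section{The main technical result}

We prove a little more than was stated in the introduction. Put $\varepsilon(\m)=1$, and put $\varepsilon(Q)=\edim(R/Q)/\dim Q$ for any other prime $Q$. Thus $\varepsilon(Q)\ge1$, with equality exactly when $R/Q$ is regular.

\begin{theorem}\label{ThmLYM}
Let $\sQ$ be a compatible system in a local ring $(R,\m)$ with $\edim R\le n$. If no chain in $\sA\subseteq\sQ$ has more than $h$ members, then
\[
\sum_{Q\in\sA}\varepsilon(Q)\binom n{\dim Q}^{-1}\le h .
\]
If $\sA$ is an antichain with $\sum_{Q\in\sA}\binom n{\dim Q}^{-1}=1$, then there are an integer $d$ and generators $x_1,\ldots,x_n$ of $\m$ such that
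\[
\sA=\{(x_i: i\notin\sigma) : \sigma\subseteq[n],\ |\sigma|=d\},
\]
and $R/Q$ is regular of dimension $d$ for each $Q\in\sA$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $\m\in\sA$, then removing it lowers both the sum and the length of the longest chain by one. So we may assume that $\sA$ is nonempty and $\m\notin\sA$. Choose $x_i$ and $\p_i$ as in Proposition \ref{PropAdapted}. By Lemma \ref{LemLocalize} and the inductive hypothesis in $R_{\p_i}$,
\[
\sum_{Q\in\sA,\ i\in\sigma(Q)}\binom{n-1}{\dim Q-1}^{-1}\le h\qquad\text{for each }i\in[n].
\]
Average over $i$ and use $n\binom{n-1}{d-1}=d\binom nd$. The result is
\begin{equation}\label{EqAverage}
\sum_{Q\in\sA}\frac{|\sigma(Q)|}{\dim Q}\binom n{\dim Q}^{-1}\le h .
\end{equation}
Since $|\sigma(Q)|\ge\edim R/Q$, this proves the inequality.

Now consider the case of equality. The antichain $\{\m\}$ corresponds to $d=0$. For any other antichain, \eqref{EqAverage} with $h=1$ forces $|\sigma(Q)|=\dim Q$ for all $Q\in\sA$. The ring $R/(x_i: i\notin\sigma(Q))$ then has embedding dimension at most $\dim Q$ and surjects onto $R/Q$. Hence it is regular of dimension $\dim Q$, and $Q=(x_i: i\notin\sigma(Q))$. It follows that the sets $\sigma(Q)$ are distinct and form an antichain for which the classical LYM inequality is an equality. Such an antichain consists of all subsets of one size \cite[\S3]{Bol}.
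\end{proof}

For two dimensions we can be exact. Order the $a$-element sets of positive integers colexicographically: $\sigma$ precedes $\tau$ if the largest element of their symmetric difference lies in $\tau$. The first $\binom na$ of them are the subsets of $[n]$. For $b\le a$, let $\partial^a_b(u)$ be the number of $b$-sets contained in at least one of the first $u$ $a$-sets. These $b$-sets again form an initial segment. The Kruskal--Katona theorem says that the members of any family of $u$ $a$-sets contain at least $\partial^a_b(u)$ different $b$-sets \cite[\S5]{Bol}. The case division below is modeled on the inductive proofs of that theorem in \cite{Fra} and \cite{Kee}.

\begin{theorem}\label{ThmTwo}
Let $a>b\ge0$. An antichain with $u$ members of dimension $a$ and $v$ members of dimension $b$ occurs in a compatible system of some local ring of embedding dimension at most $n$ if and only if
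\[
u\le\binom na\qquad\text{and}\qquad v+\partial^a_b(u)\le\binom nb .
\]
\end{theorem}

\begin{proof}
Example \ref{ExCoord} shows that the conditions suffice. Conversely, Theorem \ref{ThmLYM} gives the first inequality, and it gives the second when $u=0$ or $b=0$. Assume $u,b\ge1$ and use induction on $n$.

Apply Proposition \ref{PropAdapted}. Let $u_i$ and $v_i$ count the members $Q$ of dimensions $a$ and $b$ with $i\in\sigma(Q)$. The remaining members contain $x_i$. The inductive hypothesis in $R_{\p_i}$ and in $R/(x_i)$ gives
\begin{align}
v_i+\partial^{a-1}_{b-1}(u_i)&\le\binom{n-1}{b-1},\label{EqLink}\\
v-v_i+\partial^a_b(u-u_i)&\le\binom{n-1}b.\label{EqDelete}
\end{align}

Suppose that $u_i\le\partial^a_{a-1}(u-u_i)$ for some $i$. Take the first $u-u_i$ $a$-sets and the first $u_i$ $(a-1)$-sets. Each of the latter lies in one of the former. Add a common new element to the $(a-1)$-sets, and apply Kruskal--Katona to the resulting family of $u$ $a$-sets. We get
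\[
\partial^a_b(u)\le\partial^a_b(u-u_i)+\partial^{a-1}_{b-1}(u_i).
\]
Adding \eqref{EqLink} and \eqref{EqDelete} finishes this case.

Suppose instead that $u_i>\partial^a_{a-1}(u-u_i)$ for every $i$. Let $C$ consist of the first $u$ $a$-sets, and say that $c$ of them contain $1$. We claim that $u_i\ge c$ for all $i$. If $\tau\cup\{1\}\in C$ with $1\notin\tau$, then the first later set which avoids $1$ is $\tau\cup\{t\}$, where $t\ge2$ is least outside $\tau$. This set is among the first $u-c+1$ $a$-subsets of $\{2,3,\ldots\}$. Therefore $c\le\partial^a_{a-1}(u-c+1)$. If $u_i<c$, we would get $u_i<\partial^a_{a-1}(u-u_i)$, which proves the claim.

The $b$-sets lying in members of $C$ form an initial segment, and exactly $\partial^{a-1}_{b-1}(c)$ of them contain $1$. No element of $[n]$ lies in more of them than $1$ does, since replacing an element by $1$ moves a set earlier. Hence
\[
b\,\partial^a_b(u)\le n\,\partial^{a-1}_{b-1}(c)\le\sum_i\partial^{a-1}_{b-1}(u_i).
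\]
Also $bv\le\sum_iv_i$, because $|\sigma(Q)|\ge\dim Q$. Summing \eqref{EqLink} over $i$ gives $b(v+\partial^a_b(u))\le n\binom{n-1}{b-1}=b\binom nb$.
\end{proof}

Both inequalities would reduce to their classical versions if there were always subsets $\tau(Q)\subseteq[n]$ with
\begin{equation*}
|\tau(Q)|=\dim Q,\qquad \tau(Q)\subseteq\tau(Q')\ \Longrightarrow\ Q'\subseteq Q.\tag{$*$}
\end{equation*}
Such subsets need not exist.

\begin{example}\label{ExVeronese}
Let $p_1,p_2,p_3$ be the coordinate points of $\PP^2=\Proj\mathbb C[z_1,z_2,z_3]$, and let $p_4,p_5,p_6$ be general points. Let $x_i$ be the conic through all six points but $p_i$. These conics define a Veronese surface, with prime ideal $P\subseteq\mathbb C[x_1,\ldots,x_6]$. Put $\Gamma=(x_ix_j: i\le3<j)$ and $N=(x_ix_j: i\ne j)$. The surface contains the coordinate points, so $P\subseteq N$.

The conics $x_4,x_5,x_6$ span the same space as $z_2z_3,z_1z_3,z_1z_2$. Suppose that $z_2z_3q_1+z_1z_3q_2+z_1z_2q_3=0$, with the $q_i$ in the span of $x_1,x_2,x_3$. Then $q_i/z_i$ is a linear form vanishing at $p_4,p_5,p_6$, so $q_i=0$. The nine generators of $\Gamma$ therefore give a basis for the quartics through the six points. Thus $P+\Gamma=N$.

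Localize at the origin, and let $\sQ$ consist of $P$ and the monomial primes containing $\Gamma$. For squarefree monomial ideals $I,I'\supseteq\Gamma$, possibly the unit ideal, the modular law gives $(P\cap I)+\Gamma=N\cap I$. Hence $(P\cap I)+I'=(N\cap I)+I'$. Moreover $(P\cap I)+(P\cap I')=P\cap(I+I')$, since both sides lie between $P\cap\Gamma$ and $P$ and they agree after adding $\Gamma$. So $\sQ$ is compatible.

Suppose that $\tau$ satisfies $(*)$ with $n=6$. After relabeling, the $i$-th axis goes to $\{i\}$. For $i,j$ both in $\{1,2,3\}$ or both in $\{4,5,6\}$, the plane spanned by these two axes must go to $\{i,j\}$. The three-element set $\tau(P)$ contains such a pair. Then $N=P+\Gamma$ vanishes on that plane, which is false.
\end{example}

\section{Degrees and multiplicities}

A single prime is a compatible system, so multiplicities cannot be bounded without a further hypothesis. We treat graded and local rings by the same construction.

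\begin{notation}\label{NotTower}
Let $R$ be a reduced ring of dimension $D\ge1$ of one of the following two kinds.
\begin{itemize}
\item $(R,\m)$ is local with infinite residue field. Put $V=\m$.
\item $R$ is $\mathbb N$-graded and finitely generated over an infinite field $R_0=k$, and $R_1R$ is primary to $\m=R_+$. Put $V=R_1$.
\end{itemize}
Let $n\ge\dim\m/\m^2$. Choose $x_1,\ldots,x_D\in V$ in turn, each with general class modulo $\m^2$. In particular these classes are independent, and $x_j$ avoids the primes other than $\m$ which are associated to $(x_1,\ldots,x_{j-1})$ or to $P+P'+(x_1,\ldots,x_{j-1})$. Here $P,P'$ run over the minimal primes of $R$, and may be equal. Define
\[
B_0=R,\qquad A_j=B_{j-1}/x_jB_{j-1},\qquad H_j=H^0_\m(A_j),\qquad B_j=A_j/H_j .
\]
Then $x_j$ is a nonzerodivisor on $B_{j-1}$, the kernel of $R/(x_1,\ldots,x_j)\to A_j$ has finite length, and $B_D=0$. Put
\[
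c_j=\sum_{P\text{ minimal},\ \dim R/P=j}e(x_1,\ldots,x_j;R/P).
\]
\end{notation}

\begin{lemma}\label{LemLength}
We have $\ell(H_j)\ge c_j$.
\end{lemma}

\begin{proof}
Write $B=B_{j-1}$ and $x'=x_1,\ldots,x_{j-1}$. Let $N\subseteq B$ be the largest submodule of dimension at most one. The associated primes of $N$ and of $B/N$ are associated to $B$, so $x_j$ is a nonzerodivisor on both. Hence $N/x_jN$ embeds in $H_j$, and $\ell(H_j)\ge e(x_j;N)$.

Let $P$ be a minimal prime of dimension $j$, and let $\p$ be a minimal prime of $P+(x')$. Then $\dim R/\p=1$. For any other minimal prime $P'$ the ideal $P+P'+(x')$ is $\m$-primary, so $P'\not\subseteq\p$. Consequently $N_\p=B_\p=(R/(P,x'))_\p$, and different $P$ give different $\p$. The associativity formula and the inductive definition of the multiplicity symbol \cite[\S4.7]{BH} now give
\[
e(x_j;N)\ge\sum_Pe(x_j;R/(P,x'))\ge\sum_Pe(x',x_j;R/P)=c_j.\qedhere
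\]
\end{proof}

The next proof passes from Macaulay's bound to that of Kruskal and Katona. This passage is familiar from algebraic shifting; see \cite{Kal} and \cite{Mur}.

\begin{theorem}\label{ThmGraded}
In the graded case of Notation \ref{NotTower}, suppose that $H^i_\m(R)_t=0$ for all $i$ and all $t>0$. Then some antichain of subsets of $[n]$ has exactly $c_j$ members of size $j$, for every $j\ge1$.
\end{theorem}

\begin{proof}
The exact sequences
\[
H^i_\m(B_{j-1})_t\to H^i_\m(A_j)_t\to H^{i+1}_\m(B_{j-1})_{t-1}
\]
show inductively that the local cohomology of $A_j$ and of $B_j$ vanishes in degrees greater than $j$. In particular $H_j$ lives in degrees at most $j$.

We first pass to standard graded rings. Extend $x_1,\ldots,x_D$ to homogeneous generators $x_1,\ldots,x_n$ of $\m$. Write $A_j=T_j/J_j$ and $B_j=T_j/I_j$, where $T_j$ is the weighted polynomial ring on $x_{j+1},\ldots,x_n$. Order monomials by weighted degree and then reverse lexicographically, with $x_1$ smallest, $x_2$ next, and so on. A homogeneous element of $T_{j-1}$ is divisible by $x_j$ exactly when its initial term is. As in \cite[Proposition 15.12]{Eis}, it follows that $x_j$ is a nonzerodivisor on $B'_{j-1}=T_{j-1}/\ini I_{j-1}$, with quotient $A'_j=T_j/\ini J_j$. The kernel of $A'_j\to B'_j$ has a basis of $\ell(H_j)$ monomials. They have weighted degree at most $j$, and hence ordinary degree at most $j$.

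Give these monomial rings their ordinary grading, and put
\[
f_j=\dim_k(B'_{j-1})_j=\dim_k(A'_j)_{\le j},\qquad g_j=\dim_k(B'_j)_{\le j}.
\]
Counting monomials gives $f_j\le\binom nj$. By Lemma \ref{LemLength}, $g_j+c_j\le g_j+\ell(H_j)=f_j$.

For $j<D$, write $g_j=\sum_{i=s}^j\binom{a_i}i$ with $a_j>\cdots>a_s\ge s\ge1$. The polynomial ring $B'_j[t]$ has dimension $g_j$ in degree $j$, and $g_j+f_{j+1}$ in degree $j+1$. Macaulay's theorem \cite[Theorem 4.2.10]{BH} bounds the latter by $\sum_i\binom{a_i+1}{i+1}$. Therefore
\[
f_{j+1}\le\sum_{i=s}^j\binom{a_i}{i+1}.
\]
The right side is the length of the initial segment formed by the $(j+1)$-sets all of whose $j$-subsets are among the first $g_j$. So the $j$-subsets of the first $f_{j+1}$ $(j+1)$-sets are among the first $g_j$.

For each $j$, select the $j$-sets in positions $g_j+1,\ldots,g_j+c_j$. They are among the first $f_j$, so they lie in $[n]$. By descending induction, every $j$-subset of a larger selected set is among the first $g_j$, and hence was not selected. The selected sets form the required antichain.
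\end{proof}

In the local case we need a substitute for the bound on the degrees of $H_j$. By a \emph{complex Du Bois singularity} we mean the local ring at a closed point of a Du Bois scheme of finite type over $\mathbb C$. The comparison of Koszul complexes in the next proof follows the method of \cite{Par}.

\begin{lemma}\label{LemSkoda}
In the local case of Notation \ref{NotTower}, suppose that $R$ is Frobenius split or is a complex Du Bois singularity. Then $H_j\cap\m^{j+1}A_j=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the blowup of $\m$, with exceptional divisor $E$ and $\O(t)=\m^t\O_Y$. We first show that the inclusion $\m\subseteq R$ factors, in the derived category, through the natural map
\begin{equation}\label{EqFactor}
\m\longrightarrow\mathbf R\Gamma(Y,\O(1)).
\end{equation}
In characteristic $p$, Serre's theorems give $\mathbf R\Gamma(Y,\O(q))=\m^q$ for $q=p^e\gg0$. We follow \eqref{EqFactor} by the $q$-th power map to $F^e_*\m^q$, and then by a splitting $F^e_*R\to R$. In the Du Bois case, write $R=\O_{X,x}$. Then $\m$ is the Du Bois complex $\underline\Omega^0_{X,x}$ of the pair $(X,x)$, which equals $\mathbf R\Gamma(Y,\underline\Omega^0_{Y,E_{\rm red}})$ by \cite[Proposition 4.11]{DB}. The natural maps $\O(1)\to\I_{E_{\rm red}}\to\underline\Omega^0_{Y,E_{\rm red}}$ therefore give a left inverse of \eqref{EqFactor}.

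Let $Y_j\subseteq Y$ be the zero scheme of $x_1,\ldots,x_j$, viewed as sections of $\O(1)$. Since $\m$ generates $\O(1)$, the general section $x_j$ avoids the associated points of $Y_{j-1}$ and of $Y_{j-1}\cap E$. So these sections form a regular sequence. By induction, and because local regular sequences can be permuted, a local equation of $E$ is a nonzerodivisor on $Y_j$.

Let $K$ be the Koszul complex of $x_1,\ldots,x_j$ over $R$. The subcomplex $K'\subseteq K\otimes\O(1)$ with terms
\[
K'_i=K_i\otimes\O(j+1-i),\qquad 0\le i\le j,
\]
resolves $\O_{Y_j}(j+1)$. Suppose that $z\in\m^{j+1}$ maps into $H_j$. As a section of $\O_{Y_j}(j+1)$, it vanishes off $E$, and so it is zero. Its class in $\mathbb H^0(Y,K')$ therefore vanishes, and so does its class in $\mathbb H^0(Y,K\otimes\O(1))$. Tensoring our factorization with $K$ shows that $z$ is zero in $H_0(K)=R/(x_1,\ldots,x_j)$, and hence in $A_j$.
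\end{proof}

\begin{lemma}\label{LemGrowth}
Let $(B,\m)$ be a local ring with infinite residue field and $\edim B\le N$, where $N\ge1$. For $j\ge0$ and general $x\in\m$,
\[
\ell\bigl(B/(xB+\m^{j+2})\bigr)\le\max\Bigl\{1,\frac N{j+1}\Bigr\}\,\ell(B/\m^{j+1}).
\]
\end{lemma}

\begin{proof}
Let $G$ be the associated graded ring, let $x$ also denote the corresponding linear form, and put $h_a=\dim(G/xG)_a$. The left side is at most $\sum_{a\le j+1}h_a$. We use the following linear forms of the theorems of Macaulay and Green \cite{Gre}:
\begin{equation}\label{EqLinear}
(a+1)h_{a+1}\le(N-1+a)h_a,\qquad (N-1+a)h_a\le(N-1)\dim G_a .
\end{equation}

For the first, take a basis of $G/xG$ consisting of monomials in $N-1$ variables and closed under division. Count pairs of a basis monomial of degree $a+1$ and a variable dividing it, weighted by the exponent of that variable. The total is $(a+1)h_{a+1}$, and the pairs with a given quotient contribute at most $N-1+a$.

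The second holds for any standard graded $G$ with at most $N$ generators. It is clear if $N=1$ or $a=0$. Otherwise take a general linear form $y$, and then a general $x$. Induction on $N+a$, applied to $G/yG$ and to $G/(0:y)$, gives
\[
h_a\le\dim(G/(x,y))_a+\dim(yG/xyG)_a\le\frac{(N-2)h_a+(N-1)(\dim G_a-h_a)}{N-2+a},
\]
which rearranges to the desired inequality.

The lemma is trivial for $N=1$, so let $N\ge2$. Put $p_a=\binom{N-2+a}a$, $q_a=\binom{N-1+a}a$ and $\rho_a=h_a/p_a$. By \eqref{EqLinear}, the sequence $\rho$ is nonincreasing and $\dim G_a\ge\rho_aq_a$. It remains to see that
\[
\sum_{a\le j+1}\rho_ap_a\le\max\Bigl\{1,\frac N{j+1}\Bigr\}\sum_{a\le j}\rho_aq_a .
\]
By linearity we may take $\rho$ to be the indicator function of $\{0,\ldots,s\}$. For $s\le j$, use $p_a\le q_a$. For $s=j+1$, the two sums are $\binom{N+j}{j+1}$ and $\binom{N+j}j$, whose ratio is $N/(j+1)$.
\end{proof}

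\begin{theorem}\label{ThmMult}
Let $R$ be an $F$-finite $F$-pure local ring, or a complex Du Bois singularity, with $\edim R\le n$. Let $d_0$ be the least dimension of a minimal prime, and put $\beta(j)=\max_{d_0\le i\le j}\binom ni$. Then
\begin{equation}\label{EqMult}
\sum_{P\text{ minimal}}\frac{e(R/P)}{\beta(\dim P)}\le1 .
\end{equation}
In particular $\sum_Pe(R/P)\le\binom n{\lfloor n/2\rfloor}$. If $\dim R\le(n+1)/2$, then $\sum_Pe(R/P)\binom n{\dim P}^{-1}\le1$.
\end{theorem}

\begin{proof}
The ring $R$ is reduced, so we may assume $D=\dim R\ge1$. In characteristic $p$ it is Frobenius split, and passing to $R[t]_{\m R[t]}$ makes the residue field infinite without changing any of the numbers involved. Use Notation \ref{NotTower}, and put
\[
f_j=\ell(A_j/\m^{j+1}A_j),\qquad g_j=\ell(B_j/\m^{j+1}B_j),\qquad f_{D+1}=0 .
\]
Since $\edim A_j\le n-j$, we have $f_j\le\binom nj$. Lemmas \ref{LemLength} and \ref{LemSkoda} give $f_j=g_j+\ell(H_j)\ge g_j+c_j$. For $d_0\le j<D$, Lemma \ref{LemGrowth} applied to $B_j$ gives
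\[
f_{j+1}\le\max\Bigl\{1,\frac{n-j}{j+1}\Bigr\}g_j=\frac{\beta(j+1)}{\beta(j)}\,g_j .
\]
Hence $c_j/\beta(j)\le f_j/\beta(j)-f_{j+1}/\beta(j+1)$ for $d_0\le j\le D$. Summing yields $\sum_jc_j/\beta(j)\le f_{d_0}/\beta(d_0)\le1$. Finally, $e(x_1,\ldots,x_j;R/P)\ge e(R/P)$, which proves \eqref{EqMult}. The other assertions follow from the unimodality of binomial coefficients.
\end{proof}

\section{Compatibly split subvarieties and $F$-ideals}

The local application is now immediate.

\begin{theorem}\label{ThmFIdeals}
Let $R$ be an $F$-finite local ring of embedding dimension $n$, and let $\theta:F^e_*R\to R$ be a surjective $R$-linear map. Let $\sA$ be an antichain of primes $Q$ with $\theta(F^e_*Q)\subseteq Q$. Then Theorems \ref{ThmLYM} and \ref{ThmTwo} apply to $\sA$, and \eqref{EqMult} holds with $\sA$ in place of the set of minimal primes. The same is true of any antichain of prime $F$-ideals in an $F$-finite $F$-pure local ring.
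\end{theorem}

\begin{proof}
The primes compatible with $\theta$ form a compatible system, and they include the prime $F$-ideals; see the proofs of \cite[Proposition 5.3 and Theorem 5.10]{ST}. The map $\theta$ descends to $R/\bigcap_{Q\in\sA}Q$. This ring is therefore $F$-pure, and Theorem \ref{ThmMult} applies to it.
\end{proof}

For the rest of the section, $X$ is a projective variety over an algebraically closed field $k$, and $\sL$ is an ample line bundle on $X$. We isolate the properties we need, so that they can be reused in characteristic zero. Unions carry the reduced structure and may be empty.

\begin{definition}\label{DefAcyclic}
A finite set $\sZ$ of closed subvarieties of $X$ is \emph{$\sL$-acyclic} if the following hold.
\begin{enumerate}
\item The scheme-theoretic intersection of two unions of members is a union of members.
\item $H^i(X,\I_W\otimes\sL^t)=0$ for all $i,t>0$ and every union $W$ of members.
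\end{enumerate}
\end{definition}

The subvarieties compatible with a splitting $F^e_*\O_X\to\O_X$ form an $\sL$-acyclic set for every ample $\sL$. Finiteness is \cite[Theorem 5.4]{ST}, and (1) is \cite[Proposition 1.2.1]{BK}. For (2), the sheaf $\I_W\otimes\sL^t$ is a summand of $F^{er}_*(\I_W\otimes\sL^{tp^{er}})$ for all $r$, so Serre vanishing applies; compare \cite[Theorem 1.2.8]{BK}.

\begin{theorem}\label{ThmProjective}
Suppose that $\sL$ is globally generated, and that $S=\bigoplus_{t\ge0}H^0(X,\sL^t)$ has embedding dimension $n$ at $S_+$. Let $\sA$ be an antichain in an $\sL$-acyclic set, and let $c_j$ be the total degree of its members of dimension $j-1$. Then some antichain of subsets of $[n]$ has exactly $c_j$ members of size $j$, for every $j\ge1$. In particular,
\[
\sum_{Z\in\sA}\deg Z\,\binom n{\dim Z+1}^{-1}\le1 .
\]
Conversely, every antichain of nonempty subsets of $[n]$ arises from compatibly split subvarieties of $(\PP^{n-1},\O(1))$.
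\end{theorem}

\begin{proof}
We may assume that $W=\bigcup_{Z\in\sA}Z$ is nonempty. Let $R=S/\bigoplus_tH^0(X,\I_W\otimes\sL^t)$. This ring is reduced, and its minimal primes $P_Z$ correspond to the members of $\sA$. Since $\sL$ is globally generated, $R_1R$ is primary to $\m=R_+$.

By Definition \ref{DefAcyclic}(2), for $t>0$ we have $R_t=H^0(W,\sL^t)$ and $H^i(W,\sL^t)=0$ for all $i>0$. Equivalently, $H^i_\m(R)_t=0$ for all $i$ and all $t>0$. A system of parameters of degree one has multiplicity $\deg Z$ on $R/P_Z$. So Theorem \ref{ThmGraded} provides the antichain, and the displayed bound is its LYM inequality. For the converse, the standard splitting of $\PP^{n-1}$ is compatible with every coordinate subspace.
\end{proof}

We turn to the question of Schwede and Tucker. The argument is a global version of Proposition \ref{PropAdapted}.

\begin{theorem}\label{ThmSections}
Suppose that $\sL$ is globally generated, put $n=h^0(X,\sL)$, and assume that $\edim\O_{X,y}\le N$ at every closed point $y$. Then every antichain $\sA$ in an $\sL$-acyclic set $\sZ$ satisfies
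\[
\sum_{Z\in\sA}(\dim Z+1)\binom N{\dim Z}^{-1}\le n .
\]
If $\sL$ is very ample or $X$ is smooth, it follows that $\sum_{Z\in\sA}\binom n{\dim Z+1}^{-1}\le1$. In these cases $\sZ$ has at most $\binom n{d+1}$ members of dimension $d$.
\end{theorem}

\begin{proof}
Assume $\sZ\neq\emptyset$. Let $Y_1,\ldots,Y_r$ be its minimal members, and let $W_s$ be the union of the members not containing $Y_s$. The intersection of the $W_s$ is a union of members which contains no $Y_s$, so it is empty. For unions $W,W'$ of members, the sequence
\[
0\to\I_{W\cup W'}\to\I_W\oplus\I_{W'}\to\I_{W\cap W'}\to0
\]
stays exact after twisting by $\sL$ and taking sections. By induction, $H^0(X,\sL)=\sum_sH^0(X,\I_{W_s}\otimes\sL)$.

Choose a basis $x_1,\ldots,x_n$ of $H^0(X,\sL)$ with $x_i$ vanishing on $W_{s(i)}$, and choose closed points $y_i\in Y_{s(i)}$. If $Z\in\sZ$ and $y_i\notin Z$, then $x_i$ vanishes on $Z$. The remaining basis elements thus have no common zero on $Z$. Since $\sL$ is ample, there are at least $\dim Z+1$ indices $i$ with $y_i\in Z$.

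Theorem \ref{ThmLYM}, applied in $\O_{X,y_i}$, gives $\sum_{Z\in\sA,\ y_i\in Z}\binom N{\dim Z}^{-1}\le1$. Summing over $i$ proves the first assertion. If $\sL$ is very ample, we may take $N=n-1$. We may also do so if $X$ is smooth, because $X$ is finite over $\PP^{n-1}$.
\end{proof}

For smooth $X$ we can take $N=\dim X$. The number of $d$-dimensional members is then at most $\frac n{d+1}\binom{\dim X}d$, which is linear in $n$. The next two examples show that the question has a negative answer in general.

\begin{example}[Smooth, not globally generated]\label{ExSmooth}
Let $E$ be an ordinary elliptic curve. Give $X=E\times\PP^1$ the product of the splitting of $E$ and the standard splitting of $\PP^1$. Let $\sL$ be the exterior product of line bundles of degree one, so that $n=2$. The two curves $E\times\{0\}$ and $E\times\{\infty\}$ are compatibly split, but $\binom22=1$.
\end{example}

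\begin{example}[Normal and globally generated]\label{ExNormal}
Let $p>2$. Let $T$ be the polynomial ring on variables $t,a_i,b_i$ of degree one and $y_i$ of degree two, where $i=1,2,3$. Put
\[
g_i=y_i(y_i-a_ib_i)-t^4,\qquad S=T/(g_1,g_2,g_3),\qquad X=\Proj S .
\]
The ring $S$ is finite and free over $k[t,a,b]$, so it is Cohen--Macaulay of dimension $7$. By the Jacobian criterion, at a singular point we have $t=y_i=a_ib_i=0$ for some $i$. This locus has codimension two. So $S$ is normal, and it is a domain because $S_0=k$. The pullback $\sL$ of $\O(1)$ under the finite map $X\to\PP^6$ is ample and globally generated, and $h^0(X,\sL)=\dim S_1=7$.

The polynomial $f=tg_1g_2g_3$ has degree $13$, the sum of the degrees of the variables. For a lexicographic order beginning with the $a_i$, its leading monomial is the product of all the variables. Hence $\operatorname{Tr}(f^{p-1})=1$, where $\operatorname{Tr}$ is the trace of Frobenius on $T$. So $\operatorname{Tr}(f^{p-1}\,\cdot\,)$ is a graded splitting of $T$ compatible with each factor of $f$; see \cite[\S1.3]{BK} or \cite{Knu}. It induces a splitting of $X$ compatible with the divisor $t=0$. This divisor has eight components of dimension $5$, obtained by choosing $y_i=0$ or $y_i=a_ib_i$ for each $i$. However, $\binom76=7$.
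\end{example}

\section{Log canonical centers}

Let $(X,\Delta)$ be a log canonical pair over $\mathbb C$, with $X$ normal and $\Delta$ an effective $\mathbb Q$-divisor. We use three known facts.
\begin{itemize}
\item[(a)] There are finitely many log canonical centers, and at each point of $X$ their ideals form a compatible system \cite[Theorem 6.9 and the proof of Theorem 6.11]{ST}.
\item[(b)] Every union of log canonical centers is Du Bois \cite[Theorem 1.4]{KK}.
\item[(c)] Suppose that $X$ is projective, $W$ is a union of log canonical centers, and $M$ is a Cartier divisor with $M-(K_X+\Delta)$ ample. Then $H^i(X,\I_W\otimes\O_X(M))=0$ for $i>0$ \cite[Theorem 11.1]{Fuj}.
\end{itemize}

\begin{theorem}
Let $x\in X$ be a closed point of embedding dimension $n$, and let $\sA$ be a nonempty antichain of log canonical centers through $x$. Let $d_0$ be the least dimension of a member, and put $\beta(j)=\max_{d_0\le i\le j}\binom ni$. Then
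\[
\sum_{Z\in\sA}\binom n{\dim Z}^{-1}\le1\qquad\text{and}\qquad\sum_{Z\in\sA}\frac{\operatorname{mult}_xZ}{\beta(\dim Z)}\le1 .
\]
The description of equality in Theorem \ref{ThmLYM} and the bounds of Theorem \ref{ThmTwo} also apply to $\sA$.
\end{theorem}

\begin{proof}
By (a), Theorems \ref{ThmLYM} and \ref{ThmTwo} apply in $\O_{X,x}$. By (b), Theorem \ref{ThmMult} applies to the local ring of $\bigcup_{Z\in\sA}Z$ at $x$.
\end{proof}

\begin{theorem}
Suppose that $X$ is projective, and that $\sL=\O_X(L)$ is ample and globally generated with $L-(K_X+\Delta)$ ample. Then the bounds of Theorems \ref{ThmProjective} and \ref{ThmSections} hold for every antichain of log canonical centers of $(X,\Delta)$.
\end{theorem}

\begin{proof}
The divisor $tL-(K_X+\Delta)$ is ample for all $t\ge1$. By (a) and (c), the log canonical centers form an $\sL$-acyclic set.
\end{proof}

The condition on $L-(K_X+\Delta)$ is automatic for log Calabi--Yau pairs, so this strengthens \cite[Remark 6.12]{ST}. Projective space with its coordinate hyperplanes shows that the result is sharp.

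\begin{thebibliography}{Knu}

\bibitem[Bol]{Bol} B.~Bollob\'as, \emph{Combinatorics}, Cambridge University Press, 1986.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[CL]{CL} W.~Chang and Y.~Luo, \emph{Sharp bounds for totally invariant cycles of projective varieties}, arXiv:2607.27738.

\bibitem[DB]{DB} Ph.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Fra]{Fra} P.~Frankl, \emph{A new short proof for the Kruskal--Katona theorem}, Discrete Math. 48 (1984), 327--329.

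\bibitem[Fuj]{Fuj} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem[Gre]{Gre} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[Hel]{Hel} S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. 88 (1997), 201--216.

\bibitem[HW]{HW} C.~Huneke and K.-i.~Watanabe, \emph{Upper bound of multiplicity of F-pure rings}, Proc. Amer. Math. Soc. 143 (2015), 5021--5026.

\bibitem[Kal]{Kal} G.~Kalai, \emph{Algebraic shifting}, Adv. Stud. Pure Math. 33 (2002), 121--163.

\bibitem[Kee]{Kee} P.~Keevash, \emph{Shadows and intersections: stability and new proofs}, Adv. Math. 218 (2008), 1685--1703.

\bibitem[Knu]{Knu} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

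\bibitem[KK]{KK} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010), 791--813.

\bibitem[Lub]{Lub} D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory 1 (1966), 299.

\bibitem[Mur]{Mur} S.~Murai, \emph{Hilbert functions of $d$-regular ideals}, arXiv:math/0611020.

\bibitem[Par]{Par} S.~G.~Park, \emph{Upper bound on the multiplicity of rational and Du Bois singularities}, arXiv:2509.21807.

\bibitem[ST]{ST} K.~Schwede and K.~Tucker, \emph{On the number of compatibly Frobenius split subvarieties, prime $F$-ideals, and log canonical centers}, Ann. Inst. Fourier 60 (2010), 1515--1531. Numbering follows arXiv:0903.4112.

\end{thebibliography}

\end{document}
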